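\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hM}{{\widehat M}}

\title{Limit theorems valid for all smooth observables: a classification, with examples on the disc and among K-automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

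\begin{document}
\maketitle

\begin{abstract}
We prove that every probability law on the line is the limit law of an ergodic area-preserving $C^\infty$ diffeomorphism of the disc, with one normalising sequence serving all H\"older observables. For a single measurable observable, the corresponding statement is due to Thouvenot \& Weiss. We also give real-analytic examples, on the two-torus and among K-automorphisms.

More generally, we determine the joint limits that can occur when all smooth observables of a conservative diffeomorphism obey a limit theorem. Up to a linear change of the space of observables, they are exactly the random Schwartz distributions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $T$ be a $C^\infty$ diffeomorphism of a compact manifold $M$, preserving a probability measure $\mu$ with smooth positive density. Write $S_nf=\sum_{j=0}^{n-1}f\circ T^j$. We say that $T$ \emph{satisfies a limit theorem} if there is a sequence $b_n\to\infty$, independent of $f$, such that $b_n^{-1}S_nf$ converges in law for every smooth $f$ of mean zero. With Gaussian limits that are not all degenerate, this is the central limit theorem (CLT) as defined by Dolgopyat, Dong, Kanigowski \& N\'andori~\cite{DDKN}.

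The limit laws met in smooth dynamics belong to a few special families. Hyperbolic systems give Gaussian laws~\cite{Young98} and intermittent maps give stable laws~\cite{Gouezel04}. For Gibbs-Markov maps and sufficiently regular observables, nothing else can occur~\cite{Gouezel10}. Certain skew products give mixtures of Gaussians~\cite{LeBorgne06}, and horocycle flows give compactly supported laws determined by representation theory~\cite{BufetovForni14}. Recent work on flexibility has concentrated on the Gaussian case, and shows that the CLT is compatible with zero entropy and with failure of mixing~\cite{DDKN,DFK,Analytic26}.

In the measurable category the situation is well understood. Burton \& Denker~\cite{BurtonDenker87} found an observable satisfying the CLT on any aperiodic system, and Voln\'y~\cite{Volny90} showed that for generic observables the set of limits along subsequences is as large as possible. Thouvenot \& Weiss~\cite{ThouvenotWeiss12} proved that every law on $\R$ is the limit, along the full sequence, for some ergodic stationary process. Aaronson \& Weiss~\cite{AaronsonWeiss18} obtained the analogue for positive processes. In all these results the observable is built for the purpose, and no smoothness is obtained.

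This leaves the question of \emph{which limit theorems a smooth ergodic system can satisfy}. To our knowledge the question has remained open, and we know of no earlier example even with a symmetric two-point limit law. In this paper we answer it. A soft argument shows that the joint limit is always given by a random distribution. Our main result is that this is the only restriction (Theorem~\ref{thm:main} and Corollary~\ref{cor:class}).

\begin{example}\label{ex:disc}
Let $M$ be the closed unit disc with normalised area. For intermittent interval maps with a sufficiently neutral fixed point at $0$, the limit of $b_n^{-1}S_nf$ has the form $f(0)Y$, where $Y$ is a totally skewed stable variable~\cite{Gouezel04}. On the disc, the same formula holds with an arbitrary $Y$.

\begin{thm}\label{thm:disc}
Let $Y$ be a real random variable. There exist an ergodic area-preserving $C^\infty$ diffeomorphism $T$ of the disc and a sequence $b_n\to\infty$ such that
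\[
b_n^{-1}S_nf\to_d f(0)\,Y
\]
for every H\"older observable $f$ of mean zero.
\end{thm}

No moment, symmetry or divisibility condition is placed on $Y$. Similarly, for any random vector $(Y_0,\dots,Y_d)$, we can arrange that $b_n^{-1}S_nf\to_d\sum_jY_j\,\Delta^jf(0)$ for all smooth $f$ of mean zero, where $\Delta$ is the Laplacian.
\end{example}

Neither real-analyticity nor strong qualitative mixing restricts the limit law.

\begin{thm}\label{thm:K}
Let $Y$ be a real random variable. There is a real-analytic volume-preserving diffeomorphism, together with a sequence $b_n\to\infty$ and a nonzero continuous linear functional $\ell$, such that $b_n^{-1}S_nf\to_d\ell(f)\,Y$ for all smooth $f$ of mean zero. The diffeomorphism can be taken to be either
\begin{itemize}
\item[(a)] an ergodic diffeomorphism of $\T^2$ with zero entropy; or
\item[(b)] a partially hyperbolic K-automorphism of a closed $5$-manifold.
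\end{itemize}
\end{thm}

\begin{rmk}
(a) Our sequences $b_n$ are $o(n)$ and regularly varying of index $1$. For general $Y$ the index is forced. Suppose that $b_n$ is nondecreasing and that the limit takes only the values $\pm1$. Then $S_{2n}f=S_nf+S_nf\circ T^n$ shows that every limit point of $b_{2n}/b_n$ lies in $\{0,2\}$, so $b_{2n}/b_n\to2$. A similar observation is made in~\cite{AaronsonWeiss18}. We do not address the question of which limits are possible for a prescribed normalisation such as $\sqrt n$.
\\[.75ex]
(b) In Theorems~\ref{thm:disc} and~\ref{thm:K}(a) we also obtain the functional limit. As in~\cite{AaronsonWeiss18}, it is a straight line with random slope. Thus even when $Y$ is Gaussian or stable, the limit process is quite different from the L\'evy processes that arise for intermittent maps~\cite{MZ15}.
\end{rmk}

\paragraph{Strategy of proof}
We use the approximation by conjugation method of Anosov \& Katok~\cite{AnosovKatok70,FayadKatok04}. The map $T$ is a limit of periodic maps $HR_\alpha H^{-1}$, where $R$ is a circle action. Over a long range of times, the Birkhoff average of $f$ has approximately the law of $K_Hf$, the average of $f\circ H$ over the circles. We show that the next conjugacy can be chosen so as to apply any given Markov operator to $K_H$. If this operator is close to the identity, then the Birkhoff averages are controlled at all intermediate times too. Control of intermediate times by many small modifications is also the principle behind the stacking construction in~\cite{AaronsonWeiss18}, where it is the observable that is modified.

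In this way, the averages of all observables can be made to follow a Markov semigroup of our choice. We choose one that acts on functions of mean zero as a Jordan block $e^{-t}(I+ctZ)$ with $Z^2=0$. In Example~\ref{ex:disc}, the operator $Z$ reads off the value of $f$ near the fixed point, and writes it on the rest of the disc multiplied by an approximation of $Y$. After normalisation, the semigroup moves the current operator $V$ along the straight segment towards $ZV$. Repeating this with ever better approximations gives convergence along the full sequence:
\[
\begin{array}{ccccc}
\text{choice of }Z &\Longrightarrow& \text{Markov semigroup} &\Longrightarrow& \text{conjugacies }H_m\\[.5ex]
&&&&\Downarrow\\[.5ex]
\text{K-automorphism} &\Longleftarrow& \text{suspension flow} &\Longleftarrow& \text{limit theorem for }T
\end{array}
\]

Section~\ref{sec:prel} sets up the framework and Section~\ref{sec:results} contains the general statements. In Section~\ref{sec:markov} we realise Markov operators by conjugacies, and in Section~\ref{sec:steer} we construct $T$. The results of Section~\ref{sec:results} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:K}(b) is proved in Section~\ref{sec:K}. Appendix~\ref{app:adm} supplies the conjugacies.

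\paragraph{Notation}
We write $\T=\R/\Z$, and $|\cdot|_p$ for the $L^p$ norm. The space of smooth functions of mean zero is $C_0^\infty(M)$. Convergence in law and in probability are denoted by $\to_d$ and $\to_p$. Weak convergence in $D[0,\infty)$ with the Skorohod $\mathcal J_1$ topology is denoted by $\to_w$. The noun ``distribution'' always means a generalised function. A positive sequence $b_n$ is called \emph{nearly linear} if it is regularly varying of index $1$ and $b_n=o(n)$.

\section{Preliminaries}
\label{sec:prel}

\subsection{Circle actions and admissible groups}
\label{sec:circle}

Let $M$ be a compact connected manifold of dimension at least two, possibly with boundary, and let $\mu$ be a probability measure with smooth positive density. Let $R_\theta$, $\theta\in\T$, be an effective smooth circle action preserving $\mu$. Fix a Riemannian distance $d$ preserved by the action. Sets and functions are called \emph{invariant} if they are preserved by every $R_\theta$, and \emph{$q$-periodic} if they are preserved by $R_{1/q}$. Define
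\[
Ef=\int_\T f\circ R_\theta\,d\theta,\qquad
E_qf=\frac1q\sum_{j=0}^{q-1}f\circ R_{j/q},\qquad
\Pi f=\int_M f\,d\mu .
\]
The orbit space is a nonatomic standard probability space. Hence every law on a standard Borel space is the law of an invariant Borel map defined on $M$.

The action is free on an invariant open set of full measure. Using a Borel section, choose a Borel function $\vartheta:M\to\T$ with $\vartheta\circ R_\theta=\vartheta+\theta$ on this set and $\vartheta=0$ elsewhere.

A group $\cH$ of $\mu$-preserving $C^\infty$ diffeomorphisms is \emph{admissible} if the following holds. Let $q\ge1$ and $\eta>0$, and let $\{B_i\}$, $\{B_i'\}$ be finite partitions of $M$ into $q$-periodic Borel sets with $\mu(B_i)=\mu(B_i')$. Then some $h\in\cH$ commutes with $R_{1/q}$ and satisfies
\begin{equation}\label{eq:adm}
\textstyle\sum_i\mu(h^{-1}B_i\,\triangle\,B_i')<\eta.
\end{equation}

A nonempty compact invariant subset $\Lambda$ of the interior of $M$ is \emph{thin} if $\mu(\Lambda)=0$ and $M\setminus\Lambda$ is connected. The following two groups are admissible. This is essentially known, and proofs are given in Appendix~\ref{app:adm}.
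\begin{itemize}
\item For $\Lambda$ thin, the group $\cH_\Lambda$ of $\mu$-preserving $C^\infty$ diffeomorphisms that equal the identity in some neighbourhood of $\Lambda$.
\item For $M=\T^2$ with Lebesgue measure and $R_\theta(x_1,x_2)=(x_1+\theta,x_2)$, the group $\cH_{\rm an}$ generated by the shears $(x_1+p(x_2),x_2)$ and $(x_1,x_2+p(x_1))$, where $p$ is a real trigonometric polynomial.
\end{itemize}

Let $\cF$ be the set of functions $f:M\to[-1,1]$ of mean zero such that
\[
|f(x)-f(y)|\le 1/\log(e+d(x,y)^{-1})\quad\text{for all }x\neq y.
\]
It is compact in $C(M)$, and contains a positive multiple of every H\"older function of mean zero. For linear operators $K$ with values in $L^1$, set $\|K\|=\sup_{f\in\cF}|Kf|_1$. For $H\in\cH$, define
\[
K_Hf=E(f\circ H),\qquad G_Hf=(K_Hf)\circ H^{-1}.
\]
These two functions have the same law, and $G_Hf$ is preserved by each map $HR_\theta H^{-1}$.

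\subsection{Markov operators and feeding operators}
\label{sec:feed}

A \emph{Markov operator} is a positive linear operator $Q$ on the space of invariant $L^1$ functions, such that $Q1=1$ and $\Pi Q=\Pi$. Markov operators do not increase the $L^1$ norm.

Let $U\subset M$ be an invariant Borel set. Let $\xi:M\times M\to\R$ be a bounded Borel function, invariant in each variable, such that
\begin{equation}\label{eq:xi}
\xi(x,y)=0\ \text{ if $x\in U$ or $y\notin U$},\qquad
\int_M\xi(x,y)\,d\mu(x)=0\ \text{ for all $y$}.
\end{equation}
The associated \emph{feeding operator} is
\[
Zg(x)=\int_M\xi(x,y)\,\{g(y)-\Pi g\}\,d\mu(y).
\]

\begin{lemma}\label{lem:semi}
For every feeding operator $Z$ there is $c\in(0,1]$ such that
\[
P_t=e^{-t}(I+ctZ)+(1-e^{-t})\Pi,\qquad t\ge0,
\]
is a semigroup of Markov operators. For $t>0$ we have $P_t=e^{-t}I+(1-e^{-t})Q_t$, where $Q_t$ is Markov.
\end{lemma}

\begin{proof}
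By~\eqref{eq:xi}, $Zg$ has mean zero and vanishes on $U$. Hence $\Pi Z=0$ and $Z^2=0$. Also $Z\Pi=0$, and the semigroup property follows. The kernel of $Z$ is bounded by $2|\xi|_\infty$. Choose $c$ with $2c|\xi|_\infty\le1$. Then $Q_t=\Pi+ct(e^t-1)^{-1}Z$ has a nonnegative kernel, and so is Markov.
\end{proof}

\subsection{Random distributions}

Let $\cD'(M)$ be the dual of the nuclear Fr\'echet space $C^\infty(M)$. With the $\sigma$-algebra generated by the evaluations, it is a standard Borel space. A \emph{random distribution} is a random element of $\cD'(M)$. Minlos' theorem~\cite{GelfandVilenkin} states that every continuous positive definite function $\chi$ on $C^\infty(M)$ with $\chi(0)=1$ has the form $\chi(f)=\E\,e^{i\Xi(f)}$ for some random distribution $\Xi$.

\section{Statement of main results}
\label{sec:results}

We begin with the necessary condition, which does not involve a circle action.

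\begin{prop}\label{prop:nec}
Suppose that $T$ satisfies a limit theorem with normalisation $b_n$. Then there is a random distribution $\Xi$, almost surely preserved by $T$, such that $b_n^{-1}S_nf\to_d\Xi(f)$ for all $f\in C_0^\infty(M)$.
\end{prop}

By linearity and the Cram\'er--Wold device, such convergence always holds jointly for finitely many observables. Given $T$ and $b_n$, define the processes
\[
W_n^f(t)=b_n^{-1}S_{[nt]}f,\qquad t\ge0 .
\]

\begin{thm}[Realisation]\label{thm:main}
Let $M$, $\mu$, $R$ be as in Section~\ref{sec:circle} and let $\Lambda\subset M$ be thin. Let $\Xi$ be a random distribution which, almost surely, is supported in $\Lambda$ and preserved by every $R_\theta$. Then there exist an ergodic $\mu$-preserving $C^\infty$ diffeomorphism $T$ of zero entropy and a nearly linear sequence $b_n$ such that
\begin{equation}\label{eq:main}
W_n^f\to_w\big(t\,\Xi(f)\big)_{t\ge0}\quad\text{for all $f\in C_0^\infty(M)$}.
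\end{equation}
If $\Xi$ is almost surely a signed measure, then~\eqref{eq:main} holds for all H\"older $f$ of mean zero.
\end{thm}

Example~\ref{ex:disc}, including Theorem~\ref{thm:disc}, is the case of the rotation action on the disc with $\Lambda=\{0\}$.

The limit in Proposition~\ref{prop:nec} vanishes on coboundaries, so a classification has to allow for passing to a quotient of $C_0^\infty(M)$. With this understood, the necessary condition is sufficient.

\begin{cor}[Classification]\label{cor:class}
Let $M'$ be a closed connected manifold and let $\nu_g$, $g\in C^\infty(M')$, be probability laws on $\R$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a random distribution $\Xi$ on $M'$ such that $\Xi(g)$ has law $\nu_g$ for all $g$.
\item[(b)] There exist an ergodic volume-preserving $C^\infty$ diffeomorphism of a compact manifold $M$, a sequence $b_n\to\infty$ and a continuous linear surjection $L:C_0^\infty(M)\to C^\infty(M')$, such that $b_n^{-1}S_nf\to_d\nu_{Lf}$ for all $f\in C_0^\infty(M)$.
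\end{itemize}
In (b), one can always take $M=M'\times S^2$ and let $L$ be restriction to a slice $M'\times\{p\}$.
\end{cor}

For instance, white noise on $M'$ is such a limit, and so is a Poisson process on $M'$. The next result is a more precise form of Theorem~\ref{thm:K}(a).

\begin{thm}[Real-analytic realisation]\label{thm:an}
Let $Y$ be a real random variable and let $0<a_n=o(n)$. There exist an ergodic area-preserving real-analytic diffeomorphism $T$ of $\T^2$ with zero entropy, a nearly linear sequence $b_n$ with $a_n=o(b_n)$, and a linear functional $\ell$ that is continuous in every H\"older norm, such that $\ell(\sin2\pi x_2)=1$ and
\[
W_n^f\to_w\big(t\,\ell(f)\,Y\big)_{t\ge0}\quad\text{for all H\"older $f$ of mean zero}.
\]
\end{thm}

\section{Realising Markov operators by conjugacies}
\label{sec:markov}

In this section $\cH$ is an admissible group and $P=(1-\eps)I+\eps Q$, where $Q$ is Markov and $\eps\in(0,1)$.

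\begin{lemma}\label{lem:markov}
Let $\cK$ be a set of invariant functions with values in $[-1,1]$, compact in $L^1$. For all $q\ge1$ and $\eta>0$, there exists $h\in\cH$ commuting with $R_{1/q}$ such that
\[
|E(g\circ h)-Pg|_1\le\eta,\qquad |g\circ h-g|_1\le2\eps+\eta
\qquad\text{for all $g\in\cK$.}
\]
\end{lemma}

\begin{proof}
By compactness, there is a finite partition $\{B_i\}$ of $M$ into invariant Borel sets such that each $g\in\cK$ is within $\eta/4$ in $L^1$ of a function $g'=\sum_i\beta_i1_{B_i}$ with $|\beta_i|\le1$. Choose invariant Borel versions of the functions $Q1_{B_i}$ that are nonnegative and sum to $1$ everywhere.

Let $u\in[0,1)$ be the fractional part of $q\vartheta$. This function is $q$-periodic and is uniformly distributed on almost every orbit. Define
\[
B_i'=\big(B_i\cap\{u\ge\eps\}\big)\ \cup\
\Big\{\eps\sum_{j<i}Q1_{B_j}\le u<\eps\sum_{j\le i}Q1_{B_j}\Big\}.
\]
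These sets are $q$-periodic and form a partition of $M$. Moreover $E1_{B_i'}=P1_{B_i}$ almost everywhere, so $\mu(B_i')=\mu(B_i)$. Choose $h$ as in~\eqref{eq:adm}, with $\eta/2$ in place of $\eta$.

Set $g''=\sum_i\beta_i1_{B_i'}$. Then $|g'\circ h-g''|_1\le\eta/2$ and $Eg''=Pg'$. Since $g''=g'$ on $\{u\ge\eps\}$, we also have $|g''-g'|_1\le2\eps$. This gives both estimates for $g'$, with $\eta/2$ in place of $\eta$. Replacing $g'$ by $g$ costs at most $\eta/2$ in each.
\end{proof}

Let $H\in\cH$ and $\eta>0$. By equicontinuity of $\cF$, all sufficiently large $q$ satisfy
\begin{equation}\label{eq:q}
\sup_{f\in\cF}|E_q(f\circ H)-K_Hf|_\infty\le\eta.
\end{equation}

\begin{cor}\label{cor:step}
If~\eqref{eq:q} holds, then there exists $h\in\cH$ commuting with $R_{1/q}$ such that
\[
\|K_{Hh}-PK_H\|\le2\eta,\qquad \|G_{Hh}-G_H\|\le4\eps+3\eta.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:markov} to $\cK=K_H\cF$. Let $f\in\cF$ and $g=K_Hf$. Since $E=EE_q$ and $h$ commutes with $R_{1/q}$,
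\[
K_{Hh}f=E\big(E_q(f\circ H)\circ h\big).
\]
By~\eqref{eq:q}, this is within $\eta$ of $E(g\circ h)$. The first estimate follows. Composing with $Hh$, we obtain
\[
|G_{Hh}f-G_Hf|_1=|K_{Hh}f-g\circ h|_1
\le|K_{Hh}f-Pg|_1+|Pg-g|_1+|g-g\circ h|_1 .
\]
The three terms are at most $2\eta$, $2\eps$ and $2\eps+\eta$ respectively.
\end{proof}

\section{Diffeomorphisms with prescribed Birkhoff averages}
\label{sec:steer}

Fix an admissible group $\cH$. A \emph{state} is a pair $(H,s)\in\cH\times(0,1]$, and its \emph{operator} is $s^{-1}K_H$. A \emph{rule} assigns a feeding operator $Z(k,H,s)$ to each integer $k\ge1$ and each state $(H,s)$.

\begin{thm}\label{thm:steer}
Suppose that we are given a rule, numbers $\delta_k\in(0,1)$ with $\delta_k\to0$, and a sequence $0<a_n=o(n)$. Then there exist
\begin{itemize}
\item states $(H^{(k)},s^{(k)})$, $k\ge1$, starting from $(\id,1)$,
\item a $\mu$-preserving $C^\infty$ diffeomorphism $T$ of zero entropy,
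\item a nearly linear sequence $b_n$ with $a_n=o(b_n)$,
\end{itemize}
with the following properties. Let $V_k$ be the operator of the $k$th state and let $Z_k=Z(k,H^{(k)},s^{(k)})$. Then
\begin{itemize}
\item[(a)] $\|V_{k+1}-Z_kV_k\|\le\delta_k$ for all $k\ge1$.
\item[(b)] If $f\in\cF$ and $V_kf\to_p\zeta$ for some measurable $\zeta:M\to\R$, then $W_n^f\to_w(t\zeta)_{t\ge0}$.
\end{itemize}
If $\cH=\cH_{\rm an}$, then $T$ can be taken real-analytic.
\end{thm}

\begin{proof}
We construct states $(H_m,s_m)$, rationals $\alpha_m=p_m/q_m$ in lowest terms, and integers $N_m$, for $m\ge1$. Write
\[
K_m=K_{H_m},\qquad G_m=G_{H_m},\qquad T_m=H_mR_{\alpha_m}H_m^{-1}.
\]
The steps $m$ are grouped into rounds. Round $k$ consists of the steps $m_k\le m<m_{k+1}$, and $(H^{(k)},s^{(k)})=(H_{m_k},s_{m_k})$. Start with $m_1=1$, $(H_1,s_1)=(\id,1)$ and $N_0=1$.

\medskip\noindent\emph{Planning round $k$.}
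At the start of the round, $V_k$ and $Z_k$ are known. Let $c$ and $P_t$ be given by Lemma~\ref{lem:semi} for $Z_k$, and define
\[
\sigma(t)=s^{(k)}e^{-t}(1+ct),\qquad \lambda(t)=\frac{ct}{1+ct}.
\]
Since $K_{m_k}f$ has mean zero for $f\in\cF$,
\begin{equation}\label{eq:segment}
P_tK_{m_k}f=\sigma(t)\big\{(1-\lambda(t))V_kf+\lambda(t)Z_kV_kf\big\}.
\end{equation}
The function $\sigma$ is decreasing because $c\le1$, and $\sigma(t+t')\ge e^{-t'}\sigma(t)$ for $t,t'\ge0$. Choose $t_*$ so large that
\begin{equation}\label{eq:tstar}
\sigma(t_*)\le s^{(k)}/2,\qquad (1-\lambda(t_*))\,\|V_k-Z_kV_k\|\le\delta_k/2.
\end{equation}
Then choose an integer $J$ so large that $\eps=t_*/J$ satisfies
\begin{equation}\label{eq:eps}
\eps\le\delta_k\,\sigma(t_*)/2.
\end{equation}
Set $\eta=\eps/(2J)$ and $m_{k+1}=m_k+J$. Set $s_{m_k+j}=\sigma(j\eps)$ for $0\le j\le J$. We write $\eps_m=\eps$ for the steps $m$ of this round.

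\medskip\noindent\emph{Step $m$.}
At this point $H_m$ is known, and $H_mR_{\alpha_{m-1}}H_m^{-1}=T_{m-1}$ if $m\ge2$. Choose $\alpha_m$ with $q_m>m$ such that~\eqref{eq:q} holds for $H_m$, $q_m$ and $\eta$. If $m\ge2$, take $\alpha_m$ so close to $\alpha_{m-1}$ that $T_m$ is within $2^{-m}$ of $T_{m-1}$ in a fixed complete metric on $\operatorname{Diff}^\infty(M)$, and
\begin{equation}\label{eq:close}
|f\circ T_m^j-f\circ T_{m-1}^j|_\infty\le2^{-m}s_m
\qquad\text{for $f\in\cF$, $0\le j\le mN_{m-1}$}.
\end{equation}
If $\cH=\cH_{\rm an}$, then $H_m$ and $H_m^{-1}$ extend to entire maps. In this case we also require the lifts of $T_m$ and $T_{m-1}$ to be $2^{-m}$-close on the complex domain $\{|\operatorname{Im}x|\le1\}$.

Next choose $N_m$ such that
\begin{equation}\label{eq:N}
N_m\ge mN_{m-1},\qquad N_m\ge mq_m/s_m,\qquad a_n\le s_mn/m\ \text{ for all $n\ge N_m$}.
\end{equation}
Finally, apply Corollary~\ref{cor:step} with $H=H_m$, $q=q_m$ and $P=P_\eps$, noting that $1-e^{-\eps}\le\eps$. Set $H_{m+1}=H_mh$. Since $h$ commutes with $R_{\alpha_m}$, we have $H_{m+1}R_{\alpha_m}H_{m+1}^{-1}=T_m$, and the induction continues. Moreover,
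\begin{equation}\label{eq:stepest}
\|K_{m+1}-P_\eps K_m\|\le\eps/J,\qquad \|G_{m+1}-G_m\|\le6\eps_m.
\end{equation}

\medskip\noindent\emph{Proof of (a).}
As $P_\eps$ does not increase the $L^1$ norm, it follows from~\eqref{eq:stepest} that $\|K_{m_k+j}-P_{j\eps}K_{m_k}\|\le\eps$ for $0\le j\le J$. By~\eqref{eq:segment} and~\eqref{eq:eps},
\begin{equation}\label{eq:follow}
\big\|s_m^{-1}K_m-(1-\lambda(j\eps))V_k-\lambda(j\eps)Z_kV_k\big\|\le\delta_k/2,
\qquad m=m_k+j,\quad 0\le j\le J.
\end{equation}
Taking $j=J$ and using~\eqref{eq:tstar} gives (a).

\medskip\noindent\emph{Definition of $T$ and $b_n$.}
The maps $T_m$ converge to a $\mu$-preserving $C^\infty$ diffeomorphism $T$, which is real-analytic when $\cH=\cH_{\rm an}$. Summing~\eqref{eq:close}, we obtain
\begin{equation}\label{eq:tail}
|f\circ T^j-f\circ T_m^j|_\infty\le2^{-m}s_m
\qquad\text{for $f\in\cF$, $0\le j\le(m+1)N_m$}.
\end{equation}
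Since $T_m^{q_m}=\id$, this implies that $T^{q_m}\to\id$. Thus $T$ is rigid and has zero entropy.

By construction,
\begin{equation}\label{eq:s}
s_m\downarrow0,\qquad s_{m+1}/s_m\to1,\qquad \eps_m/s_m\to0.
\end{equation}
Set $b_n=s_mn$ for $N_m\le n<N_{m+1}$, and $b_n=n$ for $n<N_1$. By~\eqref{eq:N} and~\eqref{eq:s}, $b_n$ is nearly linear and $a_n=o(b_n)$.

\medskip\noindent\emph{Proof of (b).}
Suppose that $V_kf\to_p\zeta$. By (a), $Z_kV_kf\to_p\zeta$. Hence $s_m^{-1}K_mf\to_p\zeta$ by~\eqref{eq:follow}. Using~\eqref{eq:s}, we deduce that
\begin{equation}\label{eq:G}
s_m^{-1}G_{m+1}f\to_d\zeta .
\end{equation}
Define
\[
\phi_m=\frac1{q_m}\sum_{j=0}^{q_m-1}f\circ T_{m+1}^j-G_{m+1}f.
\]
By~\eqref{eq:close}, replacing $T_{m+1}$ by $T_m$ changes the average by at most $2^{-m}s_m$. The average for $T_m$ equals $E_{q_m}(f\circ H_m)\circ H_m^{-1}$, which is within $\eps_m$ of $G_mf$ by~\eqref{eq:q}. Together with~\eqref{eq:stepest} and~\eqref{eq:s}, this gives
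\begin{equation}\label{eq:phi}
|\phi_m|_1\le2^{-m}s_m+7\eps_m=o(s_m).
\end{equation}

Fix $t_0>0$, and let $N_m\le n<N_{m+1}$ with $m\ge t_0$. For $t\le t_0$, write $nt=iq_m+r$ where $i$ is an integer and $0\le r<q_m$. The function $G_{m+1}f$ is preserved by $T_{m+1}$ and bounded by $1$. Hence
\[
\Big|\sum_{j=0}^{[nt]-1}f\circ T_{m+1}^j-nt\,G_{m+1}f\Big|
\le q_m\sum_{l=0}^{i-1}|\phi_m|\circ T_{m+1}^{\,lq_m}+2q_m .
\]
The right-hand side is largest when $t=t_0$. By~\eqref{eq:tail} at index $m+1$, replacing $T_{m+1}$ by $T$ on the left costs at most $nt_02^{-m}s_m$. Dividing by $b_n=s_mn$ and integrating,
\[
\int_M\sup_{t\le t_0}\big|W_n^f(t)-t\,s_m^{-1}G_{m+1}f\big|\,d\mu
\le t_0\big(s_m^{-1}|\phi_m|_1+2^{-m}\big)+\frac{2q_m}{s_mN_m}.
\]
This tends to zero by~\eqref{eq:N} and~\eqref{eq:phi}. Now (b) follows from~\eqref{eq:G}.
\end{proof}

\begin{rmk}\label{rmk:erg}
By linearity, (b) applies to all H\"older $f$ of mean zero. If its hypothesis holds for every $f\in C_0^\infty(M)$, then $n^{-1}S_nf\to_p0$ for all such $f$, because $b_n=o(n)$. Hence $T$ is ergodic.
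\end{rmk}

\section{Proof of the main results}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Realise $\Xi$ as an invariant Borel map $x\mapsto\Xi_x$ on $M$, with every $\Xi_x$ supported in $\Lambda$ and preserved by the action. Then $\Xi_x(Ef)=\Xi_x(f)$.

By mollifying in charts, we obtain smooth kernels $j_r(x,y)$, for small $r>0$, which vanish when $d(x,y)\ge r$ and have the following property. As $r\to0$, the functions $J_rf=\int j_r(\cdot,y)f(y)\,d\mu(y)$ converge to $f$ on a fixed neighbourhood of $\Lambda$. The convergence is in $C^\infty$ for smooth $f$ and uniform for continuous $f$. Define
\[
\xi_r(x,y)=\int_\T\Xi_x\big(j_r(\cdot,R_\theta y)\big)\,d\theta .
\]
This function is Borel in $x$, continuous in $y$, and invariant in each variable. It vanishes when $d(y,\Lambda)>r$. For continuous $f$,
\begin{equation}\label{eq:moll}
\int_M\xi_r(x,y)\,Ef(y)\,d\mu(y)=\Xi_x(J_rEf).
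\end{equation}

We now specify a rule for the group $\cH_\Lambda$. Given $k$ and $(H,s)$, choose $r\le1/k$ so small that the invariant set $U=\{y:d(y,\Lambda)\le r\}$ satisfies
\[
\mu(U)\le1/(4k),\qquad H|_U=\id.
\]
Choose an invariant Borel set $B\subset M\setminus U$ with $0<\mu(B)\le1/(4k)$. Since $\sup_y|\xi_r(x,y)|$ is finite for each $x$, there is an invariant Borel set $\Omega\subset M\setminus(U\cup B)$ with $\mu(\Omega)\ge1-1/k$ on which this supremum is bounded. Set
\[
\xi(x,y)=
\begin{cases}
s\,\xi_r(x,y) & x\in\Omega,\\
-s\,\mu(B)^{-1}\int_\Omega\xi_r(x',y)\,d\mu(x') & x\in B,\\
0&\text{otherwise}.
\end{cases}
\]
Then~\eqref{eq:xi} holds. Let $Z(k,H,s)$ be the associated feeding operator.

Apply Theorem~\ref{thm:steer} with $\delta_k=2^{-k}$ and $a_n=1$. Let $r_k$ and $\Omega_k$ be the choices made by the rule at the $k$th state. For $f$ of mean zero, $K_Hf$ has mean zero and coincides with $Ef$ on $U$. Hence by~\eqref{eq:moll},
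\[
Z_kV_kf(x)=\Xi_x(J_{r_k}Ef)\qquad\text{for $x\in\Omega_k$}.
\]
If $f\in C_0^\infty(M)$, the right-hand side converges to $\Xi_x(f)$ for every $x$. The same is true for H\"older $f$ when the $\Xi_x$ are signed measures. Since $\mu(\Omega_k)\to1$, it follows from Theorem~\ref{thm:steer}(a) that $V_kf\to_p\Xi(f)$. The result follows from Theorem~\ref{thm:steer}(b) and Remark~\ref{rmk:erg}.
\end{proof}

Real-analytic conjugacies cannot equal the identity near $\Lambda$. In the next proof, the feeding operator therefore reads the value that was written in the previous round.

\begin{proof}[Proof of Theorem~\ref{thm:an}]
Realise $Y$ as a Borel function of $x_2$, and let $U_j=\T\times(2^{-j-1},2^{-j})$. For $k\ge2$, define a bounded invariant function $Y_k$ as follows. It equals $0$ on $U_{2k-2}$ and $1$ on $U_{2k}$. It equals $Y1_{\{|Y|\le k\}}$ outside $U_{2k-2}\cup U_{2k}\cup U_{2k+1}$. On $U_{2k+1}$ it is the constant for which $\Pi Y_k=0$. Then $Y_k\to_pY$.

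For $k\ge1$, let $\psi_k=2^{2k+1}1_{U_{2k}}$, so that $\Pi\psi_k=1$. The kernel $Y_{k+1}(x)\psi_k(y)$ satisfies~\eqref{eq:xi} with $U=U_{2k}$. Let $Z_k$ be its feeding operator; this rule does not depend on the state. Put $f_0=\sin2\pi x_2$ and choose $\gamma\in(0,1]$ with $\gamma f_0\in\cF$. Apply Theorem~\ref{thm:steer} with $\cH=\cH_{\rm an}$ and $\delta_k=\gamma2^{-3k-4}$.

For $f$ of mean zero, set $\ell_k(f)=\int\psi_k\,V_kf\,d\mu$. Then $Z_kV_kf=\ell_k(f)Y_{k+1}$. Since $\int\psi_{k+1}Y_{k+1}\,d\mu=1$, Theorem~\ref{thm:steer}(a) gives
\[
|\ell_{k+1}(f)-\ell_k(f)|\le|\psi_{k+1}|_\infty\,\delta_k=\gamma2^{-k-1}
\qquad\text{for $f\in\cF$}.
\]
Hence $\ell=\lim\ell_k$ exists on $\cF$, and $|\ell-\ell_1|\le\gamma/2$ there. In particular $\ell$ is bounded on $\cF$, and so is continuous in every H\"older norm. Applying Theorem~\ref{thm:steer}(a) again, we find that $V_kf\to_p\ell(f)Y$. Thus $W_n^f\to_w(t\ell(f)Y)_{t\ge0}$, and $T$ is ergodic by Remark~\ref{rmk:erg}.

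Finally, $\ell_1(f_0)$ is the average of $f_0$ over $\T\times(\frac18,\frac14)$. It follows that $\ell(f_0)\ge2^{-1/2}-\frac12>0$. Replace $b_n$ by $\ell(f_0)b_n$ and $\ell$ by $\ell/\ell(f_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
The maps $\Xi_n(f)=b_n^{-1}S_n(f-\Pi f)$ are continuous and linear from $C^\infty(M)$ to $L^0(\mu)$, with the topology of convergence in probability. For each $f$ the sequence $\Xi_n(f)$ is tight, and hence bounded in $L^0$. By the Banach--Steinhaus theorem~\cite[Theorem~2.6]{Rudin}, the $\Xi_n$ are equicontinuous. Therefore the positive definite function
\[
\chi(f)=\lim_{n\to\infty}\int e^{i\Xi_n(f)}\,d\mu
\]
is continuous. Minlos' theorem provides $\Xi$. Since $b_n\to\infty$, we have $\Xi(f\circ T-f)=0$ almost surely for each $f$. Letting $f$ range over a countable dense set shows that $\Xi$ is almost surely preserved by $T$.
\end{proof}

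\begin{proof}[Proof of Corollary~\ref{cor:class}]
Assume (a). Let the circle act on $M=M'\times S^2$ by rotating the second factor, and let $p$ be a pole. The set $\Lambda=M'\times\{p\}$ is thin and is fixed pointwise. Restriction to $\Lambda$ defines a continuous surjection $L:C_0^\infty(M)\to C^\infty(M')$. Theorem~\ref{thm:main}, applied to $f\mapsto\Xi(f|_\Lambda)$, gives (b).

Assume (b), and set $\chi'(g)=\int e^{iy}\,d\nu_g(y)$. By Proposition~\ref{prop:nec}, $\chi'\circ L$ is continuous and positive definite. The map $L$ is surjective, and so is open. Hence $\chi'$ is continuous and positive definite. Minlos' theorem gives $\Xi$ with $\E\,e^{i\Xi(g)}=\chi'(g)$. Since $\chi'(tg)=\int e^{ity}\,d\nu_g(y)$ for all $t\in\R$, the law of $\Xi(g)$ is $\nu_g$.
\end{proof}

\section{K-automorphisms}
\label{sec:K}

In this section we prove Theorem~\ref{thm:K}(b), using skew products of the type introduced by Katok~\cite{Katok80}. The limit law is passed from $T$ to its suspension flow, and then from a product flow to a cross-section. For general results on such transfers in the two directions, see~\cite{MT04} and~\cite[Appendix~A]{MV20}. Here a direct estimate suffices, because $b_n$ may be taken as close to linear as we wish.

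On $\T^2$, let
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
\tau(\omega)=1+\pi^{-1}\cos2\pi\omega_1,\qquad
\tau_n=\sum_{j=0}^{n-1}\tau\circ A^j.
\]
Note that $\frac12<\tau<\frac32$. The functions $(\tau-1)\circ A^j$ have disjoint Fourier spectra, so $|\tau_n-n|_2\le\sqrt n$.

Let $\psi_t$ be the suspension flow over $A$ on $\Sigma=\{(\omega,u):0\le u<\tau(\omega)\}$. This Anosov flow preserves Lebesgue measure $\nu$, which is a probability measure. The orbits of $(0,0)$ and $(\frac12,0)$ under $A$ give closed orbits with periods $1+\pi^{-1}$ and $3-\pi^{-1}$. These are incommensurable, so $\psi_t$ is mixing by Anosov's alternative~\cite{Anosov67}.

Let $\cL$ be the set of mean zero functions on $\Sigma\subset\T^2\times\R$ whose supremum norm and Lipschitz constant are at most $1$. Since $\cL$ is compact in $L^2(\nu)$,
\[
\rho(t)=\sup_{v,v'\in\cL}\Big|\int v\cdot v'\circ\psi_t\,d\nu\Big|\to0\quad\text{as $t\to\infty$}.
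\]
Hence $a_n=(n+n\int_0^n\rho(t)\,dt)^{1/2}$ is $o(n)$. Let $T$, $b_n$ and $\ell$ be given by Theorem~\ref{thm:an} for $Y$ and this sequence $a_n$.

The mapping torus $\hM=(\T^2\times\R)/\big((x,u+1)\sim(Tx,u)\big)$ is a closed real-analytic $3$-manifold. The flow $\phi_t(x,u)=(x,u+t)$ is real-analytic, and is ergodic with respect to the volume $\hat\mu=dx\,du$. For small $\kappa>0$, define
\[
F:\T^2\times\hM\to\T^2\times\hM,\qquad F(\omega,z)=(A\omega,\phi_{\kappa\tau(\omega)}z).
\]
This is a real-analytic volume-preserving diffeomorphism.

The K property for maps of this form goes back to~\cite{Katok80}. We include a short proof based on the following theorem of Burns \& Wilkinson~\cite{BurnsWilkinson10}: a $C^2$ volume-preserving diffeomorphism that is partially hyperbolic, center bunched and essentially accessible is a K-automorphism.

\begin{lemma}\label{lem:K}
For $\kappa$ small enough, $F$ is a partially hyperbolic K-automorphism.
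\end{lemma}

\begin{proof}
As $\kappa\to0$, the derivative of $F$ along the fibres $\{\omega\}\times\hM$ becomes arbitrarily close to an isometry, while the base map remains $A$. So for small $\kappa$ the map $F$ is partially hyperbolic and center bunched.

A path in $\T^2$ made of stable and unstable segments lifts to paths of the same kind for $F$. Along a lift, $z$ moves to $\phi_{\kappa D}z$, where $D$ depends only on the base path. A segment from $\omega$ to $\omega'$ contributes $\sum_{j\ge0}\{\tau(A^j\omega)-\tau(A^j\omega')\}$ to $D$ if it is stable, and $-\sum_{j<0}\{\tau(A^j\omega)-\tau(A^j\omega')\}$ if it is unstable. For the parallelogram at $\omega$ with stable side $v$ and unstable side $w$, we obtain
\[
D=\sum_{j\in\Z}\big\{\tau(A^j\omega)-\tau(A^j(\omega+v))+\tau(A^j(\omega+v+w))-\tau(A^j(\omega+w))\big\}.
\]
This is continuous in $(\omega,v,w)$ and vanishes when $v=0$. Its Fourier coefficient in $\omega$ at the frequency $(1,0)$ is $(2\pi)^{-1}(1-e^{2\pi iv_1})(1-e^{2\pi iw_1})$, which is nonzero for small $v,w\ne0$.

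Hence, for some $\omega$, the values of $D$ over loops at $\omega$ include a nondegenerate interval. These values form a group, and so fill $\R$. Any two points of $\T^2$ are joined by a path of the above kind. Therefore the accessibility classes of $F$ are the products of $\T^2$ with the orbits of $\phi_t$. Since $\phi_t$ is ergodic, $F$ is essentially accessible.
\end{proof}

Given $g\in C_0^\infty(\T^2\times\hM)$, define
\[
\bar g(z)=\int_{\T^2}g(\omega,z)\,d\omega,\qquad f_g(x)=\int_0^1\bar g(x,u)\,du .
\]
Then $f_g\in C_0^\infty(\T^2)$. We represent points of $\hM$ as $z=(x,u)$ with $0\le u<1$.

\begin{lemma}\label{lem:transfer}
The difference $\sum_{j=0}^{n-1}g\circ F^j(\omega,z)-\kappa^{-1}S_{[\kappa n]}f_g(x)$ has $L^2$ norm $O(a_n)$.
\end{lemma}

\begin{proof}
Write $\varphi_t=\phi_{\kappa t}$. The flow $\Psi_t=\psi_t\times\varphi_t$ preserves $\nu\times\hat\mu$. Define
\[
\tilde g((\omega,u),z)=\tau(\omega)^{-1}g(\omega,\varphi_{-u}z),\qquad(\omega,u)\in\Sigma .
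\]
Then
\begin{equation}\label{eq:induce}
\sum_{j=0}^{n-1}g\circ F^j(\omega,z)=\int_0^{\tau_n(\omega)}\tilde g\circ\Psi_t((\omega,0),z)\,dt .
\end{equation}
Since $\tilde g$ is bounded, replacing $\tau_n(\omega)$ by $n$ introduces an error that is $O(\sqrt n)$ in $L^2$.

Write $\tilde g=g_0+g_1$, where $g_1(z)=\int_\Sigma\tilde g(\cdot,z)\,d\nu$. The flow $\varphi_t$ has bounded speed, so there is a constant $C$ such that $g_0(\cdot,z)\in C\cL$ for all $z$. Integrating first over $\Sigma$, we obtain
\[
\Big|\int g_0\cdot g_0\circ\Psi_t\,d(\nu\times\hat\mu)\Big|\le C^2\rho(t).
\]
Hence $I_n=\int_0^ng_0\circ\Psi_t\,dt$ is $O(a_n)$ in $L^2(\nu\times\hat\mu)$. For $0\le u\le\frac12$,
\[
I_n((\omega,0),z)=I_n((\omega,u),\varphi_uz)+O(1).
\]
Squaring and integrating over $u$, $\omega$ and $z$ shows that $I_n((\omega,0),z)$ is also $O(a_n)$ in $L^2(d\omega\,d\hat\mu)$.

It remains to treat $g_1$. We have $g_1(z)=\int_{\T^2}\tau(\omega)^{-1}\int_0^{\tau(\omega)}g(\omega,\varphi_{-u}z)\,du\,d\omega$. A bounded shift of time changes an ergodic integral by a bounded amount. Therefore, uniformly in $z$,
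\[
\int_0^ng_1(\varphi_tz)\,dt=\int_0^n\bar g(\varphi_tz)\,dt+O(1)=\kappa^{-1}S_{[\kappa n]}f_g(x)+O(1).
\]
Substituting these estimates into~\eqref{eq:induce} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Part~(a) is contained in Theorem~\ref{thm:an}. For part~(b), take $F$ as in Lemma~\ref{lem:K}. By Theorem~\ref{thm:an} at time $t=\kappa$, we have $\kappa^{-1}b_n^{-1}S_{[\kappa n]}f_g\to_d\ell(f_g)Y$. Since $a_n=o(b_n)$, Lemma~\ref{lem:transfer} yields
\[
b_n^{-1}\sum_{j=0}^{n-1}g\circ F^j\to_d\ell(f_g)\,Y .
\]
The functional $g\mapsto\ell(f_g)$ is continuous. It takes the value $1$ at $g=\beta(u)\sin2\pi x_2$, where $\beta$ is a smooth function supported in $(0,1)$ with integral $1$.
\end{proof}

\appendix

\section{Admissibility of $\cH_\Lambda$ and $\cH_{\rm an}$}
\label{app:adm}

We use the following result of Anosov \& Katok~\cite[Section~1]{AnosovKatok70}, and recall its proof.

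\begin{lemma}\label{lem:AK}
Let $O$ be a connected manifold without boundary, of dimension at least two, with a finite measure $\mu$ of smooth positive density. Let $\{B_i\}$, $\{B_i'\}$ be finite Borel partitions of $O$ with $\mu(B_i)=\mu(B_i')$. For each $\eta>0$ there is a $\mu$-preserving $C^\infty$ diffeomorphism $h$, equal to the identity outside a compact set, that satisfies~\eqref{eq:adm}.
\end{lemma}

\begin{proof}
Approximate each partition in measure by a finite system of disjoint, smoothly embedded closed balls of a common small volume, using equally many balls for $B_i$ and for $B_i'$. By the disc theorem, a compactly supported diffeomorphism carries the balls for $B_i'$ onto those for $B_i$, for all $i$. After adjusting the normal coordinate in collars of the boundary spheres, it preserves $\mu$ near these spheres. Now apply the compactly supported version of Moser's theorem~\cite{Moser65} inside each ball, and in the connected complement of the balls. This makes the diffeomorphism $\mu$-preserving without changing the images of the balls.
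\end{proof}

\begin{prop}
If $\Lambda$ is thin, then $\cH_\Lambda$ is admissible.
\end{prop}

\begin{proof}
Let $M^\circ$ be the set of interior points outside $\Lambda$ with trivial isotropy. Apply the principal orbit theorem~\cite[Chapter~IV]{Bredon} to the connected manifold $\operatorname{int}M\setminus\Lambda$. It shows that $M^\circ$ is open, connected and of full measure.

The quotient of $M^\circ$ by the free action of $R_{1/q}$ is a connected manifold. Give it a complete Riemannian metric and remove the cut locus of a point. What remains is open, contractible and of full measure. It lifts to a connected open set $O\subset M^\circ$ whose translates $R_{j/q}O$, $0\le j<q$, are disjoint and have total measure $1$.

For $q$-periodic partitions as in~\eqref{eq:adm}, we have $\mu(B_i\cap O)=\mu(B_i'\cap O)$. Apply Lemma~\ref{lem:AK} on $O$ with tolerance $\eta/q$. Extend $h$ equivariantly to the translates of $O$, and by the identity elsewhere.
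\end{proof}

The idea of the next proof is that of the block-slide maps of Banerjee \& Kunde~\cite{BanerjeeKunde19}.

\begin{prop}
The group $\cH_{\rm an}$ is admissible.
\end{prop}

\begin{proof}
Under the covering $(x_1,x_2)\mapsto(qx_1,x_2)$, each generator of $\cH_{\rm an}$ lifts to a generator commuting with $R_{1/q}$. The $q$-periodic sets are exactly the preimages under this covering. Hence we may suppose that $q=1$.

Let $\overline\cH$ be the closure of $\cH_{\rm an}$ in the group of measure-preserving automorphisms of $\T^2$ with the weak topology. It is a group. Trigonometric polynomials are dense in $L^1$, so $\overline\cH$ contains the shears for which $p$ is a step function. In particular, it contains the cyclic shift of any one row or column of the $N\times N$ grid of squares.

These shifts generate a $2$-transitive permutation group of the squares. Indeed, the group is transitive, and the shifts fixing a given square act transitively on the others. The commutator of a row shift and a column shift is a $3$-cycle. By Jordan's theorem, the group contains every even permutation.

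For large $N$, the two partitions can be approximated by partitions into unions of squares, with equally many squares in corresponding elements. Some permutation matches these partitions. It can be made even at a cost of $O(N^{-2})$ in measure. Thus~\eqref{eq:adm} holds for an element of $\overline\cH$, and hence for an element of $\cH_{\rm an}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AaronsonWeiss18} J.~Aaronson and B.~Weiss. Distributional limits of positive, ergodic stationary processes and infinite ergodic transformations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{54} (2018) 879--906.

\bibitem{Anosov67} D.~V.~Anosov. Geodesic flows on closed Riemannian manifolds of negative curvature. \emph{Proc. Steklov Inst. Math.} \textbf{90} (1967).

\bibitem{AnosovKatok70} D.~V.~Anosov and A.~B.~Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. \emph{Trans. Moscow Math. Soc.} \textbf{23} (1970) 1--35.

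\bibitem{BanerjeeKunde19} S.~Banerjee and P.~Kunde. Real-analytic AbC constructions on the torus. \emph{Ergodic Theory Dynam. Systems} \textbf{39} (2019) 2643--2688.

\bibitem{Bredon} G.~E.~Bredon. \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem{BufetovForni14} A.~Bufetov and G.~Forni. Limit theorems for horocycle flows. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{47} (2014) 851--903.

\bibitem{BurnsWilkinson10} K.~Burns and A.~Wilkinson. On the ergodicity of partially hyperbolic systems. \emph{Ann. of Math.} \textbf{171} (2010) 451--489.

\bibitem{BurtonDenker87} R.~Burton and M.~Denker. On the central limit theorem for dynamical systems. \emph{Trans. Amer. Math. Soc.} \textbf{302} (1987) 715--726.

\bibitem{DDKN} D.~Dolgopyat, C.~Dong, A.~Kanigowski and P.~N\'andori. Flexibility of statistical properties for smooth systems satisfying the central limit theorem. \emph{Invent. Math.} \textbf{230} (2022) 31--120.

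\bibitem{DFK} D.~Dolgopyat, B.~Fayad and A.~Kanigowski. Smooth zero entropy flows satisfying the classical central limit theorem. arXiv:2210.10121.

\bibitem{FayadKatok04} B.~Fayad and A.~Katok. Constructions in elliptic dynamics. \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004) 1477--1520.

\bibitem{Analytic26} \emph{Gaussian and Brownian limits in real-analytic dynamics of zero topological entropy}. Preprint, arXiv:2612.15404 (2026).

\bibitem{GelfandVilenkin} I.~M.~Gel'fand and N.~Ya.~Vilenkin. \emph{Generalized Functions, Vol.~4}. Academic Press, 1964.

\bibitem{Gouezel04} S.~Gou\"ezel. Central limit theorem and stable laws for intermittent maps. \emph{Probab. Theory Related Fields} \textbf{128} (2004) 82--122.

\bibitem{Gouezel10} S.~Gou\"ezel. Characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps. \emph{Israel J. Math.} \textbf{180} (2010) 1--41.

\bibitem{Katok80} A.~Katok. Smooth non-Bernoulli K-automorphisms. \emph{Invent. Math.} \textbf{61} (1980) 291--299.

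\bibitem{LeBorgne06} S.~Le~Borgne. Exemples de syst\`emes dynamiques quasi-hyperboliques \`a d\'ecorr\'elations lentes. \emph{C. R. Math. Acad. Sci. Paris} \textbf{343} (2006) 125--128.

\bibitem{MT04} I.~Melbourne and A.~T\"or\"ok. Statistical limit theorems for suspension flows. \emph{Israel J. Math.} \textbf{144} (2004) 191--209.

\bibitem{MV20} I.~Melbourne and P.~Varandas. Convergence to a L\'evy process in the Skorohod $\mathcal M_1$ and $\mathcal M_2$ topologies for nonuniformly hyperbolic systems, including billiards with cusps. \emph{Comm. Math. Phys.} \textbf{375} (2020) 653--678.

\bibitem{MZ15} I.~Melbourne and R.~Zweim\"uller. Weak convergence to stable L\'evy processes for nonuniformly hyperbolic dynamical systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{51} (2015) 545--556.

\bibitem{Moser65} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} \textbf{120} (1965) 286--294.

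\bibitem{Rudin} W.~Rudin. \emph{Functional Analysis}. Second edition, McGraw-Hill, 1991.

\bibitem{ThouvenotWeiss12} J.-P.~Thouvenot and B.~Weiss. Limit laws for ergodic processes. \emph{Stoch. Dyn.} \textbf{12} (2012) 1150012.

\bibitem{Volny90} D.~Voln\'y. On limit theorems and category for dynamical systems. \emph{Yokohama Math. J.} \textbf{38} (1990) 29--35.

\bibitem{Young98} L.-S.~Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} \textbf{147} (1998) 585--650.

\end{thebibliography}

\end{document}
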